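\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\phi}{\varphi}
\newcommand{\La}{\Lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}

\title[Steklov Spectra of Annular Surfaces]{Steklov Spectra of Annular Surfaces:
Elementary proofs of spectral uniqueness and isospectral compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jin and Wang proved that the Steklov spectrum distinguishes a conical frustum
from every other flat annular surface, and that isospectral families of flat
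annular surfaces are $C^\infty$-compact. We give short proofs of both theorems,
without zeta functions, regularized determinants or symbol calculus. Uniqueness
follows from two inequalities, one for sums and one for products of eigenvalues,
which bound the conformal modulus from opposite sides. The Sobolev estimates
needed for compactness come from applying the Dirichlet-to-Neumann operator to
the indicator function of one boundary circle.
\end{abstract}

\maketitle

\section{Introduction}

The Steklov eigenvalues of a compact connected Riemannian surface $(\Omega,g)$
with smooth boundary $\Sigma$ are the numbers $\sigma$ for which the problem
\[
\Delta_g u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\Sigma
\]
has a nonzero solution, $\nu$ being the outward unit normal. We list them with
multiplicity as
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots\to\infty .
\]
They form the spectrum of the \emph{Dirichlet-to-Neumann} (DtN) operator $\La$,
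which sends a function on $\Sigma$ to the normal derivative of its harmonic
extension. This operator is self-adjoint on $L^2(\Sigma)$ and has an orthonormal
basis of smooth eigenfunctions.

A conformal factor equal to $1$ on $\Sigma$ does not change $\La$, so in asking
whether the spectrum determines the surface it is natural to consider flat
metrics. Even for planar domains the general answer is negative, by a recent
construction of Hu, Shi and Tang \cite{HST}. Positive answers are known for the
disk \cite{Ed1,GPPS} and for Euclidean balls \cite{PS,Sp}. The first multiply
connected examples were found by Jin and Wang \cite{JW}, in the following class.

\begin{definition}
An \emph{annular surface} is a smooth Riemannian surface diffeomorphic to
$S^1\times[0,1]$. A \emph{conical frustum} is the lateral surface of a truncated
right circular cone in $\R^3$. Circular cylinders and planar annuli between
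concentric circles are included as limiting cases.
\end{definition}

The purpose of this paper is to give elementary proofs of the two main theorems
of \cite{JW}. The first concerns uniqueness.

\begin{theorem}[{\cite[Theorem 1.3]{JW}}]\label{thm:unique}
A flat annular surface with the Steklov spectrum of a conical frustum is
isometric to that frustum.
\end{theorem}

Steklov isospectral smooth compact surfaces have the same number of boundary
components \cite{GPPS}. As in \cite{JW}, this gives the following consequence.

\begin{corollary}
A bounded smooth planar domain with the Steklov spectrum of a concentric
circular annulus is congruent to that annulus.
\end{corollary}

The proof in \cite{JW} first recovers the conformal modulus of an arbitrary
annular surface from its spectrum. This rests on the theorem of Guillarmou and
Guillop\'e \cite{GG} on the zeta-regularized determinant of $\La$, and through
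it on the theory of regularized traces of pseudodifferential operators. The
frustum is then identified as the minimizer of the zeta value $\zeta(-2)$.

We keep the idea of characterizing the frustum as the minimizer of a trace, but
need only a one-sided bound on the modulus. Suppose that the surface is
conformal to $(\R/2\pi\Z)\times[0,l]$ and has boundary lengths $L_1,L_2$. Put
$\omega_k=2\pi/L_k$, and let $0=\lambda_0=\lambda_1<\lambda_2\le\cdots$ be the
numbers $|n|\omega_k$ ($n\in\Z$, $k=1,2$) in increasing order. We show that
\[
\sum_{j\ge0}(\sigma_j-\lambda_j)\ \ge\ c(l)(\omega_1+\omega_2),
\qquad
\sup_{N\ge1}\frac{\sigma_1\sigma_2\cdots\sigma_N}{\lambda_2\cdots\lambda_N}
\ \le\ \frac{\omega_1+\omega_2}{l},
\]
where $c$ is an explicit strictly decreasing function. The first inequality
comes from Parseval's identity, and the second from Stokes' theorem and an
$N\times N$ Gram determinant. A frustum gives equality in both. An isospectral
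surface therefore has a modulus that is neither smaller nor larger, and the
equality case of the first inequality finishes the proof.

For the second theorem, call a family of annular surfaces \emph{compact in the
$C^\infty$ topology} if each sequence in it has a subsequence whose metrics,
pulled back to $S^1\times[0,1]$ by suitable diffeomorphisms, converge in
$C^\infty$ to a smooth Riemannian metric. This is the notion used in \cite{JW}.

\begin{theorem}[{\cite[Theorem 1.5]{JW}}]\label{thm:compact}
Every family of flat annular surfaces with a common Steklov spectrum is compact
in the $C^\infty$ topology.
\end{theorem}

For simply connected domains, compactness was proved by Edward \cite{Ed2} in
$H^s$, $s<5/2$, and by Jollivet and Sharafutdinov \cite{JS2} in $C^\infty$. The
proof of Theorem \ref{thm:compact} in \cite{JW} uses the main estimate of
\cite{JS2} as well as the determinant. The sequel \cite{JW2}, which treats all
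smooth planar domains, quotes the annular estimates from \cite{JW}. Our proof
needs neither \cite{JS2} nor the determinant. It rests on the observation that
$\La$ maps the indicator function of a boundary circle to the reciprocal of the
boundary conformal factor, multiplied by $\pm1/l$.

Several ingredients are borrowed. Testing $\La$ on arclength Fourier modes and
applying Jensen's inequality is the method of Jollivet and Sharafutdinov
\cite{JS1}; it was carried over to several boundary circles in \cite{JW,JW2}.
The use of conjugate harmonic functions is due to Hersch, Payne and Schiffer
\cite{HPS}, and was combined with matrix inequalities by Shi and Yu \cite{SY}.
The product inequality above is a finite, one-sided counterpart of the
determinant formula of \cite{GG}. Lemmas \ref{lem:smooth}, \ref{lem:lengths} and
\ref{lem:log} are known, and we include their short proofs. The simplification
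comes from Propositions \ref{prop:sum}, \ref{prop:product} and
\ref{prop:sobolev}. Both theorems are thus proved from the uniformization of
annuli and textbook analysis.

Section \ref{sec:inv} sets up the spectral invariants. Section \ref{sec:unique}
contains the two inequalities and the proof of Theorem \ref{thm:unique}.
Theorem \ref{thm:compact} is proved in Section \ref{sec:compact}.

\section{Spectral invariants of annular surfaces}\label{sec:inv}

\subsection{The cylinder model}
By uniformization (see, for example, \cite{OPS}), every annular surface is
isometric to
\[
\mathcal C_l=(\R/2\pi\Z)\times[0,l],\qquad g=e^{2\phi}(d\theta^2+dt^2),
\]
for some $l>0$ and some $\phi$ smooth up to the boundary. It is flat exactly
when $\phi$ is harmonic. Let $\Sigma_1=\{t=0\}$ and $\Sigma_2=\{t=l\}$ have
lengths $L_1$ and $L_2$. After a reflection we may assume $L_1\le L_2$. On each
circle let $s$ be arclength, increasing with $\theta$, and set
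\[
a=e^{-\phi}|_\Sigma=\frac{d\theta}{ds}.
\]
The mean of $a$ on $\Sigma_k$ with respect to $ds$ is $\omega_k=2\pi/L_k$. In
particular, if $a$ is locally constant, then $a=\omega_k$ on $\Sigma_k$. This is
the case for a frustum, whose metric has the form
$dr^2+\rho(r)^2d\theta^2=\rho^2(d\theta^2+dt^2)$ with $dt=dr/\rho$.

Functions are complex valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ always refer
to $L^2(\Sigma,ds)$. Regard a function $f$ on $\Sigma$ as a $\C^2$-valued
function of $\theta$, with Fourier coefficients $\hat f(n)$. Separation of
variables gives
\begin{equation}\label{eq:fourier}
\La f=a\sum_{n\in\Z}M_n\hat f(n)e^{in\theta},\qquad
M_n=\frac{n}{\sinh nl}\begin{pmatrix}\cosh nl&-1\\-1&\cosh nl\end{pmatrix},
\end{equation}
where $n/\sinh nl$ means $1/l$ for $n=0$. Note that
\begin{equation}\label{eq:Mn}
\det M_n=n^2,\qquad M_n=|n|\bigl(I+O(e^{-|n|l})\bigr)\quad\text{as }|n|\to\infty.
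\end{equation}
The diagonal entries of $M_n$ are $|n|+c_n$, where $c_0=1/l$ and
$c_n=|n|(\coth|n|l-1)$ for $n\neq0$. Each $c_n$ is positive and strictly
decreasing in $l$, and hence so is
\[
c(l):=\sum_{n\in\Z}c_n .
\]

\subsection{The smoothing remainder}
Let $D=-i\partial_s$ on $\Sigma_1$ and $D=i\partial_s$ on $\Sigma_2$; the signs
follow the boundary orientation. The functions $L_k^{-1/2}e^{in\omega_ks}$ on
$\Sigma_k$, extended by zero to the other circle, form an orthonormal basis of
$L^2(\Sigma)$. We list them as $e_0,e_1,\dots$, so that
\[
De_j=\pm\lambda_je_j,\qquad |D|e_j=\lambda_je_j .
\]
The next fact is classical; see \cite{Ed1,GPPS}.

\begin{lemma}\label{lem:smooth}
The symmetric operator $R:=\La-|D|$ has a smooth integral kernel.
\end{lemma}

\begin{proof}
Split $M_n=|n|I+(M_n-|n|I)$ in \eqref{eq:fourier}, and write $\La=\La_0+K$
accordingly. By \eqref{eq:Mn}, $K$ has a smooth kernel. The operator $\La_0$
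acts on each circle $\Sigma_k$ separately. Since
$\log|2\sin\frac x2|=-\sum_{n\ge1}\frac{\cos nx}{n}$ and
$a\partial_\theta=\partial_s$, we have
\[
\La_0f(s)=\frac1\pi\,\partial_s\int_{\Sigma_k}
\log\Bigl|\sin\frac{\theta(s)-\theta(r)}2\Bigr|\,f'(r)\,dr ,
\]
where $r$ is also arclength. The same formula with $\omega_ks$ in place of
$\theta(s)$ represents $|D|f$. Subtracting and integrating by parts, we find
that $\La_0-|D|$ has the kernel
\begin{equation}\label{eq:kernel}
-\frac1\pi\,\partial_s\partial_rF(s,r),\qquad
F(s,r)=\log\frac{\sin\frac12(\theta(s)-\theta(r))}{\sin\frac12\omega_k(s-r)} .
\end{equation}
The two sines have the same sign, and both vanish exactly when $s-r\in L_k\Z$,
to first order. Their quotient is therefore smooth, positive and $L_k$-periodic
in each variable, so $F$ is smooth on $\Sigma_k\times\Sigma_k$.
\end{proof}

\subsection{Eigenvalue sums and boundary lengths}
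Recall that an operator with a smooth kernel is of trace class. Its trace can be
computed in any orthonormal basis, or by integrating the kernel over the
diagonal.

\begin{lemma}\label{lem:trace}
For each integer $p\ge1$, the series $T_p:=\sum_{j\ge0}(\sigma_j^p-\lambda_j^p)$
converges, and $T_p=\Tr(\La^p-|D|^p)$.
\end{lemma}

\begin{proof}
Every term in the expansion of $R_p:=(|D|+R)^p-|D|^p$ contains a factor $R$, so
$R_p$ has a smooth kernel. Let $(u_j)$ be an orthonormal basis with
$\La u_j=\sigma_ju_j$. By Ky Fan's form of the min-max principle, the sum of the
lowest $N$ eigenvalues of $|D|^p$ or of $\La^p$ is at most the sum of the values
of its quadratic form on any $N$ orthonormal smooth functions. Hence
\[
\sum_{j<N}(R_pu_j,u_j)\le\sum_{j<N}(\sigma_j^p-\lambda_j^p)
\le\sum_{j<N}(R_pe_j,e_j).
\]
Both outer sums tend to $\Tr R_p$.
\end{proof}

The following is the case of two circles in the theorem of Girouard, Parnovski,
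Polterovich and Sher \cite{GPPS}, and the proof follows their idea.

\begin{lemma}\label{lem:lengths}
The Steklov spectrum of an annular surface determines $L_1$ and $L_2$, and hence
all the numbers $\lambda_j$ and $T_p$.
\end{lemma}

\begin{proof}
Since the series $T_1$ converges, $\sigma_j-\lambda_j\to0$. Counting the
$\lambda_j$ gives $L_1+L_2=\lim\pi j/\sigma_j$. Next,
$\lambda_{j+1}-\lambda_j\le\omega_2$ for all $j$. Given $\epsilon>0$, the
pigeonhole principle provides arbitrarily large integers $p,q$ with
$|p\omega_1-q\omega_2|<\epsilon$. As $\omega_1\ge\omega_2$, the interval
$(q\omega_2+\epsilon,(q+1)\omega_2-\epsilon)$ then contains no $\lambda_j$. Thus
$\omega_2=\limsup(\sigma_{j+1}-\sigma_j)$.
\end{proof}

\section{Eigenvalue inequalities and the inverse spectral problem}
\label{sec:unique}

\subsection{A lower bound for the sum}

\begin{proposition}\label{prop:sum}
Every annular surface satisfies
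\[
T_1\ge c(l)(\omega_1+\omega_2),
\]
with equality if and only if $a$ is locally constant.
\end{proposition}

\begin{proof}
The function $e_j$ is supported on a single circle. Since $d\theta=a\,ds$, its
Fourier coefficients in $\theta$ on that circle are
$b_{jn}=\frac1{2\pi}(e_j,ae^{in\theta})$. By \eqref{eq:fourier} and the
definition of $D$,
\[
(\La e_j,e_j)=2\pi\sum_n(|n|+c_n)|b_{jn}|^2,\qquad
\lambda_j=|(De_j,e_j)|=2\pi\Bigl|\sum_nn|b_{jn}|^2\Bigr| .
\]
Subtracting, we get
\begin{equation}\label{eq:positive}
(Re_j,e_j)\ge2\pi\sum_nc_n|b_{jn}|^2\ge0 .
\end{equation}
By Parseval's identity, $\sum_j|b_{jn}|^2=\|a\|^2/(4\pi^2)$ for each $n$. By the
Cauchy--Schwarz inequality,
$\int_{\Sigma_k}a^2\,ds\ge L_k\omega_k^2=2\pi\omega_k$. So summing
\eqref{eq:positive} over $j$ gives
\[
T_1=\Tr R\ge\frac{c(l)}{2\pi}\|a\|^2\ge c(l)(\omega_1+\omega_2).
\]
The last step is an equality exactly when $a$ is locally constant. In that case
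each $e_j$ has only one nonzero coefficient $b_{jn}$, so the first inequality in
\eqref{eq:positive} is an equality too.
\end{proof}

\subsection{An upper bound for the products}
Set
\[
P_N=\frac{\sigma_1\sigma_2\cdots\sigma_N}{\lambda_2\cdots\lambda_N},
\qquad P=\sup_{N\ge1}P_N .
\]
Empty products and determinants are $1$, so $P_1=\sigma_1$. By Lemma
\ref{lem:lengths}, $P$ depends only on the spectrum.

\begin{proposition}\label{prop:product}
Every annular surface satisfies
\[
P\le\mu:=\frac{\omega_1+\omega_2}{l},
\]
with equality if $a$ is locally constant.
\end{proposition}

\begin{proof}
Let $G$ be the inverse of $\La$ on the orthogonal complement of the constants.
It is positive, with eigenvalues $1/\sigma_1\ge1/\sigma_2\ge\cdots$. For a
finite-dimensional subspace $U$ of this complement, let $G_U$ be the operator on
$U$ with quadratic form $(Gf,f)$. Put $V=\operatorname{span}(e_2,\dots,e_N)$, and
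let $D_V$ be the restriction of $D$ to $V$, which is invertible.

Take $f\in V$, and let $u$ be the harmonic extension of $Gf$. Its normal
derivative $f$ has integral zero on each circle, so the closed form
$u_\theta\,dt-u_t\,d\theta$ equals $dv$ for a smooth function $v$ on
$\mathcal C_l$. On the boundary $Dv=-if$, so $v|_\Sigma$ differs from
$-iD_V^{-1}f$ by a locally constant function. Stokes' theorem gives
\[
(f,D_V^{-1}f)=(Dv,v)=-i\int_{\partial\mathcal C_l}\bar v\,dv
=2\operatorname{Im}\int_{\mathcal C_l}\bar v_\theta v_t\,d\theta\,dt .
\]
Since $v_\theta=-u_t$ and $v_t=u_\theta$, it follows that
\[
|(f,D_V^{-1}f)|\le\int_{\mathcal C_l}\bigl(|u_\theta|^2+|u_t|^2\bigr)d\theta\,dt
=(Gf,f).
\]
Thus the eigenvalues of $G_V^{-1/2}D_V^{-1}G_V^{-1/2}$ lie in $[-1,1]$, and
\begin{equation}\label{eq:detV}
\det G_V\ge|\det D_V^{-1}|=\frac1{\lambda_2\cdots\lambda_N}.
\end{equation}

We now add one vector to $V$. The function equal to $\omega_1$ on $\Sigma_1$ and
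to $-\omega_2$ on $\Sigma_2$ is orthogonal to $V$ and to the constants. Its
squared norm is $2\pi(\omega_1+\omega_2)$, and its harmonic extension, which is
affine in $t$, has energy $2\pi(\omega_1+\omega_2)^2/l$. Its normalization $h$
therefore satisfies $(\La h,h)=\mu$. For $f\in h+V$, the Cauchy--Schwarz
inequality gives
\[
1=|(f,h)|^2=|(G^{1/2}f,\La^{1/2}h)|^2\le\mu\,(Gf,f).
\]
Let $U=\C h\oplus V$, a space of dimension $N$. The min-max principle, the
base-times-height formula for Gram determinants, and \eqref{eq:detV} yield in
turn
\[
\frac1{\sigma_1\cdots\sigma_N}\ge\det G_U
=\det G_V\cdot\min_{f\in h+V}(Gf,f)
\ge\frac1{\mu\,\lambda_2\cdots\lambda_N}.
\]
This proves $P_N\le\mu$.

Suppose finally that $a$ is locally constant, and let
$W=\operatorname{diag}(\omega_1,\omega_2)$. By \eqref{eq:fourier}, the Steklov
eigenvalues are the eigenvalues of the matrices $WM_n$, or equivalently of the
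symmetric matrices $W^{1/2}M_nW^{1/2}$. For $n=0$ these are $0$ and $\mu$. For
$n\ne0$, by \eqref{eq:Mn}, they can be written as $|n|\omega_kq_{n,k}$
($k=1,2$), with
\[
q_{n,1}q_{n,2}=1,\qquad q_{n,k}=1+O(e^{-|n|l}).
\]
Hence $\prod q_{n,k}$ converges absolutely to $1$. For large $N$, the list
$\sigma_1,\dots,\sigma_N$ consists of $\mu$ and of the eigenvalues indexed by a
set $I_N$ of $N-1$ pairs $(n,k)$, and these sets exhaust all pairs with $n\ne0$.
Since $\lambda_2,\dots,\lambda_N$ are the $N-1$ smallest of the nonzero numbers
$|n|\omega_k$,
\[
P_N\ge\mu\prod_{(n,k)\in I_N}q_{n,k}\longrightarrow\mu .\qedhere
\]
\end{proof}

\subsection{Application to the inverse problem}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Represent the frustum by $(l_0,\phi_0)$ and the isospectral flat surface by
$(l,\phi)$. By Lemma \ref{lem:lengths}, they have the same $\omega_1$,
$\omega_2$, $T_1$ and $P$. The frustum gives equality in Propositions
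\ref{prop:sum} and \ref{prop:product}. From the latter,
\[
\frac{\omega_1+\omega_2}{l_0}=P\le\frac{\omega_1+\omega_2}{l},
\]
so $l\le l_0$. From the former,
\[
c(l_0)(\omega_1+\omega_2)=T_1\ge c(l)(\omega_1+\omega_2)
\ge c(l_0)(\omega_1+\omega_2).
\]
Equality must hold throughout. Hence $l=l_0$, and $a=\omega_k$ on $\Sigma_k$.
The harmonic functions $\phi$ and $\phi_0$ on $\mathcal C_{l}$ now have the same
boundary values, so they coincide.
\end{proof}

\section{The $C^\infty$-compactness of isospectral families}\label{sec:compact}

\subsection{Estimates for the boundary conformal factor}
All derivatives of $a$ with respect to arclength are controlled by one
inequality.

\begin{proposition}\label{prop:sobolev}
For every annular surface and every integer $m\ge0$,
\[
\|\partial_s^ma\|^2\le l^2L_1\,T_{2m+2}.
\]
\end{proposition}

\begin{proof}
Since $\La e_j=\lambda_je_j+Re_j$, and $(Re_j,e_j)\ge0$ by \eqref{eq:positive},
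we have $\|\La e_j\|^2\ge\lambda_j^2+\|Re_j\|^2$. Jensen's inequality, applied
to the expansion of the unit vector $e_j$ in eigenfunctions of $\La$, gives
\[
(\La^{2m+2}e_j,e_j)\ge\|\La e_j\|^{2m+2}
\ge\lambda_j^{2m+2}+\lambda_j^{2m}\|Re_j\|^2 ,
\]
with the convention $0^0=1$. Summing over $j$ and using Lemma \ref{lem:trace},
we obtain
\[
\sum_j\lambda_j^{2m}\|Re_j\|^2\le T_{2m+2}.
\]
Let $\chi$ be the indicator function of $\Sigma_1$. Its harmonic extension is
$1-t/l$, and $|D|\chi=0$. So $R\chi=\La\chi$ equals $a/l$ on $\Sigma_1$ and
$-a/l$ on $\Sigma_2$. Since $R$ is symmetric and $\|\chi\|^2=L_1$,
\[
\frac{\|\partial_s^ma\|^2}{l^2}=\sum_j\lambda_j^{2m}|(R\chi,e_j)|^2
=\sum_j\lambda_j^{2m}|(\chi,Re_j)|^2\le L_1T_{2m+2}.\qedhere
\]
\end{proof}

It remains to keep $a$ away from zero. As in \cite{Ed2} and
\cite[Proposition 5.4]{JW}, this is done with Kogan's formula for the first
regularized trace, which we read off from the kernel \eqref{eq:kernel}.

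\begin{lemma}\label{lem:log}
Every annular surface satisfies $\|\partial_s\log a\|^2\le12\pi T_1+\|a\|^2$.
\end{lemma}

\begin{proof}
In \eqref{eq:kernel} put $s=x+y$ and $r=x-y$, so that
$\partial_s\partial_r=\frac14(\partial_x^2-\partial_y^2)$. With $a$ and its
arclength derivatives evaluated at $x$, we have
$\frac12(\theta(s)-\theta(r))=ay+\frac16a''y^3+O(y^5)$, and therefore
\[
F=\log\frac a{\omega_k}+\frac{y^2}6\Bigl(\frac{a''}a-a^2+\omega_k^2\Bigr)+O(y^4).
\]
On the diagonal $y=0$, the kernel of $\La_0-|D|$ thus equals
\[
-\frac1{4\pi}(\log a)''+\frac1{12\pi}\Bigl(\frac{a''}a-a^2+\omega_k^2\Bigr).
\]
The kernel of $K$ with respect to $ds$ equals $c(l)a^2/(2\pi)>0$ on the
diagonal. Now integrate over $\Sigma$, use $\int a''/a\,ds=\int(a'/a)^2\,ds$,
and discard the positive contributions of $K$ and $\omega_k^2$. The result is
$12\pi T_1=12\pi\Tr R\ge\|\partial_s\log a\|^2-\|a\|^2$.
\end{proof}

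\subsection{Proof of Theorem \ref{thm:compact}}
Below, ``bounded'' means bounded in terms of the common spectrum and the order
of differentiation. By Lemma \ref{lem:lengths}, the numbers $L_k$, $\omega_k$
and $T_p$ are the same for all members of the family. Since $c(l)\ge1/l$,
Propositions \ref{prop:product} and \ref{prop:sum} give
\[
0<\sigma_1\le\frac{\omega_1+\omega_2}{l}\le T_1 ,
\]
so $l$ stays in a compact subinterval of $(0,\infty)$.

By Proposition \ref{prop:sobolev} and the Sobolev inequality on circles of fixed
length, each $\partial_s^ma$, $m\ge0$, is bounded in the supremum norm. As $a$
takes its mean value $\omega_k$ somewhere on $\Sigma_k$,
\[
\Bigl|\log\frac a{\omega_k}\Bigr|\le L_k^{1/2}\,\|\partial_s\log a\|
\qquad\text{on }\Sigma_k .
\]
So $\log a$ and $1/a$ are bounded, by Lemma \ref{lem:log}. Since
$\phi=-\log a$ and $\partial_\theta=a^{-1}\partial_s$ on $\Sigma$, each
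$\partial_\theta^m\phi$ is bounded on $\Sigma$.

The metric is flat, so $\partial_\theta^m\phi$ is harmonic, and it is bounded on
$\mathcal C_l$ by the maximum principle. The equation
$\partial_t^2\phi=-\partial_\theta^2\phi$ then bounds all derivatives of $\phi$
of even order in $t$. The inequality $\sup|w'|\le\frac2l\sup|w|+l\sup|w''|$ on
$[0,l]$ bounds those of odd order.

Finally, the map $(\theta,\tau)\mapsto(\theta,l\tau)$ pulls $g$ back to the
metric
\[
e^{2\psi}(d\theta^2+l^2d\tau^2),\qquad\psi(\theta,\tau)=\phi(\theta,l\tau),
\]
on $\mathcal C_1$, and $\psi$ is bounded in every $C^m(\mathcal C_1)$. By the
Arzel\`a--Ascoli theorem and a diagonal argument, every sequence in the family
has a subsequence along which $l\to l_\infty>0$ and $\psi\to\psi_\infty$ in
$C^\infty$. Along it the metrics converge in $C^\infty$ to the smooth metric
$e^{2\psi_\infty}(d\theta^2+l_\infty^2d\tau^2)$. \qed

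\begin{thebibliography}{99}

\bibitem{Ed1} J. Edward, \emph{An inverse spectral result for the Neumann
operator on planar domains}, J. Funct. Anal. \textbf{111} (1993), 312--322.

\bibitem{Ed2} J. Edward, \emph{Pre-compactness of isospectral sets for the
Neumann operator on planar domains}, Comm. Partial Differential Equations
\textbf{18} (1993), 1249--1270.

\bibitem{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. A. Sher,
\emph{The Steklov spectrum of surfaces: asymptotics and invariants}, Math. Proc.
Cambridge Philos. Soc. \textbf{157} (2014), 379--389.

\bibitem{GG} C. Guillarmou and L. Guillop\'e, \emph{The determinant of the
Dirichlet-to-Neumann map for surfaces with boundary}, Int. Math. Res. Not.
(2007); arXiv:math/0701727.

\bibitem{HPS} J. Hersch, L. E. Payne and M. M. Schiffer, \emph{Some inequalities
for Stekloff eigenvalues}, Arch. Rational Mech. Anal. \textbf{57} (1975),
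99--114.

\bibitem{HST} T. Hu, J. Shi and Q. Tang, \emph{Strictly convex
Steklov-isospectral plane domains}, arXiv:2608.10557.

\bibitem{JW} Y. Jin and Z. Wang, \emph{Steklov spectral geometry for annular
surfaces: inverse spectral results and isospectral compactness},
arXiv:2607.10108.

\bibitem{JW2} Y. Jin and Z. Wang, \emph{The Steklov determinant and compactness
of isospectral planar domains}, arXiv:2608.22330.

\bibitem{JS1} A. Jollivet and V. Sharafutdinov, \emph{An inequality for the
Steklov spectral zeta function of a planar domain}, J. Spectr. Theory
\textbf{8} (2018), 271--296.

\bibitem{JS2} A. Jollivet and V. Sharafutdinov, \emph{Steklov zeta-invariants
and a compactness theorem for isospectral families of planar domains}, J. Funct.
Anal. \textbf{275} (2018), 1712--1755.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of
determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

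\bibitem{PS} I. Polterovich and D. A. Sher, \emph{Heat invariants of the Steklov
problem}, J. Geom. Anal. \textbf{25} (2015), 924--950.

\bibitem{SY} Y. Shi and C. Yu, \emph{Trace and inverse trace of Steklov
eigenvalues}, J. Differential Equations \textbf{261} (2016), 2026--2040;
Part II, arXiv:1602.06641.

\bibitem{Sp} R. Speciel, \emph{Geometric rigidity from the Dirichlet-to-Neumann
operator}, arXiv:2608.05577.

\end{thebibliography}

\end{document}
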